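\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\BB}{\mathbf{B}}

\begin{document}

\title[Neumann problem on non-convex domains]{Infinity Laplace equation with vanishing Neumann boundary condition on non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Antunovi\'c, Peres, Sheffield and Somersille showed that on a $C^1$ domain every continuous function can be shifted by a constant so that the infinity Laplace equation with vanishing Neumann boundary condition becomes solvable, and that on a convex domain the shift is unique. We determine the dimensions in which convexity can be dropped. The shift is unique on every planar $C^1$ domain, whereas in each dimension $n\ge3$ there is a $C^1$ domain on which a linear function admits a whole interval of shifts. Uniqueness holds in all dimensions if the boundary is $C^{1,\alpha}$ with $\alpha>1/2$. We also show that solutions need not be unique up to constants, even on a smooth planar domain.
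\end{abstract}

\section{Introduction}

\subsection{Background and previous results}
In the tug-of-war game of Peres, Schramm, Sheffield and Wilson \cite{PSSW}, a fair coin decides in each round which of two players moves a token. Suppose the game is played in the closure of a bounded domain $\Omega\subset\R^n$, with steps of length at most $\epsilon$, a continuous running payoff $f$ and no terminal states. In the long run Player I then earns a constant amount $c_f(\epsilon)$ per round. Antunovi\'c, Peres, Sheffield and Somersille \cite{APSS} proved that $c_f(\epsilon)$ has a limit $\overline c_f$ as $\epsilon\downarrow0$, and related this number to the problem
\begin{equation}\label{eq:neumann}
\left\{\begin{aligned}
&-\Delta_\infty u=f &&\text{in }\Omega,\\
&\nabla_\nu u=0 &&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
If $\partial\Omega$ is $C^1$ and $\overline c_f=0$, then \eqref{eq:neumann} has a viscosity solution (Theorem 1.11 in \cite{APSS}). If $\Omega$ is also convex, the condition $\overline c_f=0$ is necessary (Theorem 1.12 in \cite{APSS}). As they point out, one would expect a single shift of $f$ to be admissible in general.

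Convexity enters their proof through a theorem of Armstrong, Smart and Somersille \cite{ASS}, which extends the finite difference method of \cite{AS} to Neumann conditions on convex domains. The same restriction appears in later work, see for example Proposition 4.5 in \cite{BCR}. For non-convex domains the closest results that we know are the comparison theorems of Patrizi \cite{P}, who assumes that the boundary is $C^2$ and uses the exterior sphere condition. In view of her work we regard uniqueness of the shift on $C^2$ domains as known.

Here we decide the question for $C^1$ domains, and the answer depends on the dimension. Section \ref{sec:comparison} contains the general tools. The planar case is treated in Section \ref{sec:planar} and higher dimensions in Section \ref{sec:higher}. In Section \ref{sec:uniqueness} we answer the question about uniqueness of solutions raised in Section 4 of \cite{APSS}.

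\subsection{Setting and notation}
A \emph{domain} is a bounded connected open set $\Omega\subset\R^n$ with $C^1$ boundary. Its outer unit normal is $\nu$, and $\omega(r)=\max_{|z-z'|\le r}|\nu(z)-\nu(z')|$. We write $d$ for the intrinsic path metric of $\Ob$, $B(z,r)$ for its closed balls, and $\BB(z,r)$ for closed Euclidean balls. Uniformly as $|z-z'|\to0$ in $\Ob$,
\begin{equation}\label{eq:flat}
d(z,z')=(1+o(1))|z-z'|,\qquad (z'-z)\cdot\nu(z)\le o(|z-z'|)\quad\text{if }z\in\partial\Omega.
\end{equation}

The function $f$ is always continuous on $\Ob$. The values of the game satisfy
\[
u_{k+1}(z)=\tfrac12\Big(\max_{B(z,\epsilon)}u_k+\min_{B(z,\epsilon)}u_k\Big)+f(z),
\]
and $c_f(\epsilon)$ is the constant for which $u_k-kc_f(\epsilon)$ stays bounded, whatever the bounded function $u_0$ (Theorem 1.6 in \cite{APSS}). Thus $\overline c_{f+c}=\overline c_f+c$ and $\overline c_{-f}=-\overline c_f$.

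Where $\nabla\varphi\ne0$, set
$\Delta_\infty^\pm\varphi=\Delta_\infty\varphi=|\nabla\varphi|^{-2}D^2\varphi\,\nabla\varphi\cdot\nabla\varphi$.
Elsewhere $\Delta_\infty^+\varphi$ and $\Delta_\infty^-\varphi$ are the largest and the smallest eigenvalue of $D^2\varphi$. A $C^2$ function $\varphi$ \emph{touches $u$ from above} at $z$ if $u-\varphi$ has a local maximum at $z$ relative to $\Ob$. Besides \eqref{eq:neumann} we will use the boundary condition $\nabla_\nu u=\eta|\nabla u|$, where $|\eta|<1$.

\begin{definition}
A function $u\in C(\Ob)$ is an \emph{$(f,\eta)$-subsolution} if, whenever $\varphi$ touches $u$ from above at $z\in\Ob$, either
\begin{itemize}
\item[a)] $-\Delta_\infty^+\varphi(z)\le f(z)$, or
\item[b)] $z\in\partial\Omega$ and $\nabla_\nu\varphi(z)\le\eta|\nabla\varphi(z)|$.
\end{itemize}
It is an \emph{$(f,\eta)$-supersolution} if $-u$ is a $(-f,-\eta)$-subsolution, and an \emph{$(f,\eta)$-solution} if it is both.
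\end{definition}

The $(f,0)$-solutions are the viscosity solutions of \eqref{eq:neumann} in the sense of \cite{APSS}.

\subsection{Statements of results}
In the plane the convexity assumption can simply be removed.

\begin{theorem}\label{thm:planar}
Let $\Omega\subset\R^2$ be any domain with $C^1$ boundary and let $f\in C(\Ob)$. Then \eqref{eq:neumann} has a viscosity solution if and only if $\overline c_f=0$.
\end{theorem}

In every higher dimension this statement is false, and the admissible shifts can fill almost the whole range of $f$.

\begin{theorem}\label{thm:counter}
For every $n\ge3$ and $0<\delta<1$ there is a domain $\Omega\subset\R^n$ with $C^1$ boundary and the following property. The function $f(z)=z_1$ has range $[-1,1]$ on $\Ob$ and $\overline c_f=0$, but \eqref{eq:neumann} with right hand side $f-c$ has a viscosity solution for every $c\in[-1+\delta,1-\delta]$.
\end{theorem}

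Some additional regularity restores the criterion.

\begin{theorem}\label{thm:holder}
Let $\Omega\subset\R^n$ be a domain with $\liminf_{r\downarrow0}\omega(r)/\sqrt r=0$, for instance a $C^{1,\alpha}$ domain with $\alpha>1/2$, and let $f\in C(\Ob)$. Then \eqref{eq:neumann} has a viscosity solution if and only if $\overline c_f=0$.
\end{theorem}

Finally, uniqueness of the shift does not imply uniqueness of the solution.

\begin{theorem}\label{thm:nonunique}
There are a smooth domain $\Omega\subset\R^2$ and a smooth function $f$ for which \eqref{eq:neumann} has two viscosity solutions whose difference is not constant.
\end{theorem}

\begin{remark}
We do not know whether the shift is unique on $C^{1,\alpha}$ domains when $n\ge3$ and $0<\alpha\le1/2$. The normal of the domain in Theorem \ref{thm:counter} is not H\"older continuous.
\end{remark}

The proof of Theorem \ref{thm:planar} puts the equation in divergence form by means of the heat kernel. The link between planar infinity harmonic functions and the heat equation goes back to Aronsson \cite{A}, and has recently been applied to interior regularity in \cite{B,X}. We use it to build a flux that has a sign on the boundary. For Theorem \ref{thm:counter} we cut grooves into the boundary on infinitely many scales, in the spirit of Nash's corrugations \cite{N}. They amplify the parameter $\eta$ in the boundary condition, so that its effect survives as $\eta\downarrow0$.

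\section{Comparison with distance functions}\label{sec:comparison}

We first show that the boundary condition always holds in the strong sense. For convex domains and $\eta=0$ compare Remark 1.5 in \cite{APSS}.

\begin{lemma}\label{lem:strong}
Let $u$ be an $(f,\eta)$-subsolution, $z_0\in\partial\Omega$ and $\xi\in\R^n$. Suppose that, along some sequence $r\downarrow0$,
\[
u(z)\le u(z_0)+\xi\cdot(z-z_0)+o(r)\quad\text{uniformly on }\Ob\cap\BB(z_0,r).
\]
Then $\xi\cdot\nu(z_0)\le\eta|\xi|$.
\end{lemma}

\begin{proof}
Take $z_0=0$ and $\nu(0)=-e_n$, write $w=(w',w_n)$, and suppose the conclusion fails. By \eqref{eq:flat}, adding a small positive multiple of $e_n$ to $\xi$ preserves the hypothesis, so we may assume $\xi_n\neq0$. Fix $K\ge1$ with $K\xi_n^2>|\xi'|^2$ and put
\[
g(w)=|w'|^2+w_n-Kw_n^2,\qquad\varphi(z)=\xi\cdot z+\epsilon r\,g(z/r).
\]
For small $r$ we have $g\ge1/(5K)$ at those boundary points of the cylinder $\{|w'|\le1/2,\ |w_n|\le1/(2K)\}$ which lie in $r^{-1}\Ob$, while $g(0)=0$. So $\varphi$ touches $u$ from above somewhere inside the rescaled cylinder. There $\nabla\varphi=\xi+O(\epsilon)$. If $\epsilon$ is small and fixed, then b) fails at this point and $\Delta_\infty\varphi\to-\infty$ as $r\downarrow0$, a contradiction.
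\end{proof}

\begin{lemma}\label{lem:cones}
Let $z_0\ne p$, let $U$ be a $C^2$ function with $U'(d(z_0,p))<0$, and let $\varphi$ touch $U(d(\cdot,p))$ from above at $z_0$. If $z_0\in\Omega$, then $\Delta_\infty\varphi(z_0)\ge U''(d(z_0,p))$. If $z_0\in\partial\Omega$, then $\nabla_\nu\varphi(z_0)\le0$.
\end{lemma}

\begin{proof}
If $z_0\in\Omega$, take $y\neq z_0$ close to $z_0$ on a geodesic from $z_0$ to $p$. Then $\varphi$ also touches the smooth function $U(d(y,p)+|\cdot-y|)$ from above, which gives the first claim.

Let $z_0\in\partial\Omega$, $L=|U'(d(z_0,p))|$ and $\xi=\nabla\varphi(z_0)$, and suppose $\xi\cdot\nu>0$. Moving from $z_0$ in the inward direction $-\xi$ shows that $|\xi|\le L$. Moving along the geodesic towards $p$ and using \eqref{eq:flat}, we find a unit vector $e$ with $e\cdot\nu\le0$ and $\xi\cdot e\ge L$. Hence $\xi=Le$, a contradiction.
\end{proof}

The next definition is a local form of the comparison with quadratic distance functions from \cite{PSSW}, which extends the comparison with cones of \cite{CEG}.

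\begin{definition}\label{def:geodesic}
An $(f,0)$-subsolution $u$ is \emph{geodesic} if $-Q''(d(z_0,p))\le f(z_0)$ whenever $z_0\ne p$, $Q$ is a $C^2$ function with $Q'(d(z_0,p))>0$, and $u-Q(d(\cdot,p))$ has a local maximum at $z_0$.
\end{definition}

If $p'$ lies on a geodesic from $p$ to $z_0$, then $d(\cdot,p)\le d(p,p')+d(\cdot,p')$, with equality at $z_0$. After translating $Q$ we may therefore \emph{move $p$ along the geodesic} as close to $z_0$ as we like. In particular the condition is automatic for $z_0\in\Omega$.

The following convexity property is of the kind used in \cite{ACJS,AS,ASS}.

\begin{lemma}\label{lem:convex}
Let $u$ be an $(f,0)$-subsolution, $p\in\Ob$ and $R>0$. Assume that either
\begin{itemize}
\item[(i)] $u$ is geodesic and $\rho=d(\cdot,p)$, or
\item[(ii)] $\rho=|\cdot-p|$, and $(z-p)\cdot\nu(z)>0$ for all $z\in\partial\Omega\cap\BB(p,R)$.
\end{itemize}
Let $m(s)=\max\{u(z):z\in\Ob,\ \rho(z)\le s\}$. If $f\le M$ on $\{\rho\le R\}$, then $m(s)+Ms^2/2$ is convex on $[0,R]$.
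\end{lemma}

\begin{proof}
The function $m$ is non-decreasing and upper semicontinuous. If the claim fails, there are $r\in(0,R)$ and a quadratic $Q$ with $Q''<-M$, $Q(r)=m(r)$ and $Q\ge m$ near $r$. Then $Q'(r)\ge0$. Choose $y$ with $\rho(y)\le r$ and $u(y)=m(r)$. If $Q'(r)>0$, then $\rho(y)=r$ and $u-Q(\rho)$ has a local maximum at $y$. This is impossible in both cases.

If $Q'(r)=0$, then $Q''\ge0$ and, by \eqref{eq:flat},
$u(z)\le u(y)+(Q''/2+o(1))|z-y|^2$ as $z\to y$.
Fix $K\in(Q'',-M)$. If $y\in\Omega$, the test function $K|z-y|^2/2$ gives $-K\le f(y)\le M$, which is false. If $y\in\partial\Omega$, then for small $s>0$ the function $\varphi(z)=K|z-y+s\nu(y)|^2/2$ touches $u$ from above at a point within $O(s)$ of $y$. If that point is on the boundary, then $\nabla_\nu\varphi=Ks+o(s)>0$ there. So a) holds, and letting $s\downarrow0$ we again get $-K\le f(y)$.
\end{proof}

\begin{proposition}\label{prop:sign}
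If there is a geodesic $(f,0)$-subsolution, then $\overline c_f\ge0$.
\end{proposition}

\begin{proof}
Let $u$ be such a subsolution and $w(z)=\max_{B(z,\epsilon)}u$. With $m$ as in Lemma \ref{lem:convex} (i), we have $w(p)=m(\epsilon)$, $\max_{B(p,\epsilon)}w=m(2\epsilon)$ and $\min_{B(p,\epsilon)}w\ge m(0)$. Hence
\[
2w(p)\le\max_{B(p,\epsilon)}w+\min_{B(p,\epsilon)}w+\epsilon^2(f(p)+\kappa_\epsilon),
\]
where $\kappa_\epsilon$ is the largest oscillation of $f$ over distances at most $2\epsilon$. So the values of the game with running payoff $\epsilon^2(f+\kappa_\epsilon)/2$ and $u_0=w$ are non-decreasing. This gives $c_f(\epsilon)\ge-\kappa_\epsilon$, and we let $\epsilon\downarrow0$.
\end{proof}

Apply this to $u$ and $-u$, and recall that existence for $\overline c_f=0$ is known. Theorems \ref{thm:planar} and \ref{thm:holder} will thus follow once we show that, on those domains, all subsolutions are geodesic. The only possible obstruction is a geodesic that arrives tangentially at the boundary.

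\begin{lemma}\label{lem:tangent}
Let $u$ be an $(f,\eta)$-subsolution with $\eta\le0$. Suppose that $u-Q(d(\cdot,p))$ has a local maximum at $z_0\in\partial\Omega\setminus\{p\}$ and $Q'(d(z_0,p))>0$. Let $p_r$ be the point at distance $r$ from $z_0$ on a geodesic to $p$. Then $\eta=0$ and $(z_0-p_r)\cdot\nu(z_0)=o(r)$. In particular, every $(f,\eta)$-subsolution with $\eta<0$ is geodesic.
\end{lemma}

\begin{proof}
Let $e$ be a limit of $(z_0-p_r)/r$ along a sequence $r\downarrow0$. By \eqref{eq:flat} we have $|e|=1$, $e\cdot\nu(z_0)\ge0$, and, for $|z-z_0|\le\kappa r$,
\[
d(z,p)-d(z_0,p)\le d(z,p_r)-r\le e\cdot(z-z_0)+O(\kappa^2r)+o(r).
\]
If $\kappa\downarrow0$ slowly enough, Lemma \ref{lem:strong} applies with $\xi=Q'(d(z_0,p))e$ and radii $\kappa r$. It gives $e\cdot\nu(z_0)\le\eta$.
\end{proof}

For Theorems \ref{thm:counter} and \ref{thm:nonunique} we also need to construct solutions.

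\begin{lemma}\label{lem:compact}
Let $0\le\eta\le1/20$ and $F\ge0$. Every $(F,\eta)$-subsolution satisfies $|u(z)-u(z')|\le CF|z-z'|^{1/2}$, where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
For $z_0\in\Ob$ let $e$ be the inner normal at a nearest boundary point, and set $N(z)=|z-z_0|-\frac14e\cdot(z-z_0)$. There is $r>0$, independent of $z_0$, such that at boundary points with $0<N\le r$ we have $\nabla_\nu N\ge\frac15>\eta|\nabla N|$. Moreover
\[
\Delta_\infty\sqrt N=\frac1{2\sqrt N}\Big(\Delta_\infty N-\frac{|\nabla N|^2}{2N}\Big)\le\frac{1/9-9/40}{2\sqrt N\,|z-z_0|},
\]
which is below a negative constant when $0<N\le r$. So for $K>\max u-u(z_0)+CF$, the maximum of $u-K\sqrt{N/r}$ over $\Ob\cap\{N\le r\}$ can only be attained at $z_0$. Thus on this set
\begin{equation}\label{eq:barrier}
u(z)\le u(z_0)+(\max u-u(z_0)+CF)\sqrt{N(z)/r}.
\end{equation}
For $|z-z_0|\le r/5$ this gives $\max u-u(z_0)\le2(\max u-u(z))+CF$. Any point is joined to a maximum point of $u$ by boundedly many such steps, so $\osc u\le CF$. Now the claim follows from \eqref{eq:barrier}.
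\end{proof}

\begin{lemma}\label{lem:perron}
Let $0\le\eta\le1/20$.
\begin{itemize}
\item[(i)] If an $(f,\eta)$-subsolution lies below an $(f,\eta)$-supersolution, then there is an $(f,\eta)$-solution between them.
\item[(ii)] There is an $(f-c,\eta)$-solution for some $c$ with $|c|\le\max|f|$.
\end{itemize}
\end{lemma}

\begin{proof}
The subsolutions between the two given functions are equicontinuous by Lemma \ref{lem:compact}, so their supremum is continuous. It is a solution by Perron's method (see Section 4 of \cite{CIL}, and the proof of Theorem 2.4 in \cite{ASS} for boundary points). That argument needs only that $\Delta^+_\infty$ and $-\Delta^-_\infty$ are upper semicontinuous in $(\nabla\varphi,D^2\varphi)$ and that $\xi\cdot\nu-\eta|\xi|$ increases in the direction $\nu$.

The same argument, with the constant barriers $\pm\lambda^{-1}\max|f|$, solves $\lambda u_\lambda-\Delta_\infty u_\lambda=f$ with the same boundary condition. By Lemma \ref{lem:compact}, along a sequence $\lambda\downarrow0$ the functions $u_\lambda-\max u_\lambda$ converge uniformly and $\lambda u_\lambda$ tends to a constant $c$. Stability of viscosity solutions gives (ii).
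\end{proof}

\section{The planar case}\label{sec:planar}

In this section points are written as $z=(x,t)$, and
\[
\mathcal K=\{\xi\in\R^2:|\xi|\le11/10,\ \xi_2\ge-1/3\}.
\]

\begin{lemma}\label{lem:field}
For every $\rho_0\in[1,11/10]$ there is a smooth vector field $A$ on a neighborhood of $\mathcal K$, vanishing for $|\xi|\le\rho_0$, such that for $\xi\in\mathcal K$:
\begin{itemize}
\item[(i)] the symmetric part of $DA(\xi)$ is a non-negative multiple of $\xi\otimes\xi$;
\item[(ii)] if $N=(k,-1)$ with $|k|\le1/20$ and $\xi\cdot N\le0$, then $A(\xi)\cdot N\le0$;
\item[(iii)] if $|\xi'|\le\rho_0<|\xi|$, then $A(\xi)\cdot(\xi-\xi')>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\xi=\rho e_\rho$, where $e_\rho=(\sin\theta,-\cos\theta)$ and $0\le\theta<2\pi$. Put $e_\theta=(\cos\theta,\sin\theta)$ and $s=\log(\rho/\rho_0)$. On $\mathcal K\cap\{\rho\ge\rho_0\}$ we have $1\le\theta\le2\pi-1$ and $s\le1/10$. Let $H(s,\theta)=s^{-1/2}e^{-\theta^2/4s}$ for $s>0$, and $H=0$ for $s\le0$. Define
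\[
g=H(s,\theta)-H(s,2\pi-\theta),\qquad\gamma=\rho g,\qquad\alpha=-\gamma_\theta,\qquad A=\alpha e_\rho+\gamma e_\theta .
\]
For $s>0$,
\begin{equation}\label{eq:alpha}
\alpha=\frac{\rho}{2s}\big(\theta H(s,\theta)+(2\pi-\theta)H(s,2\pi-\theta)\big)>0,\qquad|\gamma|\le2s\alpha .
\end{equation}
In the frame $(e_\rho,e_\theta)$ the diagonal entries of $DA$ are $\alpha_\rho$ and $(\alpha+\gamma_\theta)/\rho=0$. The sum of the off-diagonal entries is
\[
\gamma_\rho+(\alpha_\theta-\gamma)/\rho=g_s-g_{\theta\theta}=0.
\]
Since $s^{-3/2}e^{-\theta^2/4s}$ increases in $s$ when $6s\le\theta^2$, we have $\alpha_\rho\ge0$. This proves (i).

The sign of $\gamma$ is that of $\pi-\theta$. So the direction of $A(\xi)$ is obtained by turning $\xi$ towards $\theta=\pi$ through an angle of at most $1/5$. The condition $\xi\cdot N\le0$ means that $|\theta-\pi-\arctan k|\le\pi/2$, and it is preserved by this turn. This proves (ii). Finally, by \eqref{eq:alpha},
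\[
A(\xi)\cdot(\xi-\xi')\ge\rho\alpha-\rho_0|A|\ge\rho_0\alpha\big(e^s-\sqrt{1+4s^2}\big)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weak}
Suppose that near $0\in\partial\Omega$ we have $\Omega=\{t>b(x)\}$ with $|b'|\le1/20$. Let $w$ be Lipschitz on a neighborhood of $0$ in $\Ob$, and suppose that every $\varphi$ touching $w$ from above satisfies, at the touching point,
\begin{itemize}
\item[(i)] $\nabla_\nu\varphi\le0$, if the point is on $\partial\Omega$;
\item[(ii)] $\nabla\varphi\in\mathcal K$, and $\Delta_\infty\varphi\ge0$ when $|\nabla\varphi|\ge1$, if the point is in $\Omega$.
\end{itemize}
Then, for each field $A$ from Lemma \ref{lem:field},
\[
\int_\Omega A(\nabla w)\cdot\nabla\zeta\le0
\]
for all Lipschitz $\zeta\ge0$ supported in a fixed smaller neighborhood of $0$. Here $\zeta$ need not vanish on $\partial\Omega$.
\end{lemma}

\begin{proof}
Consider the semiconvex function $w_\lambda(z)=\max_{z'}(w(z')-|z'-z|^2/2\lambda)$. Let $z'=(x',t')$ be a maximizer and $\xi=(z'-z)/\lambda$. Then $\xi$ is bounded, and it equals $\nabla w_\lambda(z)$ wherever this gradient exists. Put $N(x)=(b'(x),-1)$. Since $b\in C^1$, uniformly as $\lambda\downarrow0$,
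\begin{equation}\label{eq:normal}
\xi\cdot N(x)=\frac{(t-b(x))-(t'-b(x'))}{\lambda}+o(1),
\end{equation}
and the same holds with $N(x')$ on the left. Choose $h=o(\lambda)$ so that $h/\lambda$ exceeds these error terms.

Let $t>b(x)+h$. If $z'$ were on the boundary, \eqref{eq:normal} would give $\xi\cdot N(x')>0$, contradicting (i). Hence $z'\in\Omega$, and any function touching $w_\lambda$ from above at $z$ touches $w$ from above at $z'$ after a translation. By (ii), Alexandrov's theorem and Lemma \ref{lem:field} (i), almost everywhere in $\{t>b(x)+h\}$ we have $\nabla w_\lambda\in\mathcal K$ and $\tr(DA(\nabla w_\lambda)D^2w_\lambda)\ge0$.

The mollifications $W$ of $w_\lambda$ have gradients in the convex set $\mathcal K$ and satisfy $D^2W\ge-I/\lambda$. By Lemma \ref{lem:field} (i) again, $\dv A(\nabla W)\ge-C/\lambda$. Their first and second derivatives converge almost everywhere. So Fatou's lemma gives $\dv A(\nabla w_\lambda)\ge0$ in the sense of distributions on $\{t>b(x)+h\}$.

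Test this inequality with $\chi\zeta$, where $\chi=\min\{1,(t-b(x)-2h)_+/h\}$. We obtain
\[
\int\chi\,A(\nabla w_\lambda)\cdot\nabla\zeta\le\frac1h\int_{\{2h<t-b(x)<3h\}}\zeta\,A(\nabla w_\lambda)\cdot N .
\]
In this strip $\nabla w_\lambda\cdot N\le o(1)$ by \eqref{eq:normal}. By Lemma \ref{lem:field} (ii) and compactness of $\mathcal K$, also $A(\nabla w_\lambda)\cdot N\le o(1)$. Since $\xi\to\nabla w(z)$ at every point where $w$ is differentiable, the claim follows as $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Suppose that an $(f,0)$-subsolution $u$ is not geodesic. The failure occurs at a boundary point. We take it to be the origin, with $\Omega=\{t>b(x)\}$ nearby, $b'(0)=0$ and $|b'|\le1/20$. Move $p$ along the geodesic until all geodesics from $p$ to points near $0$ stay in this chart. By Lemma \ref{lem:tangent} we can also arrange that $|p_2|<|p|/20$. Put $\psi=d(\cdot,p)-d(0,p)$. After multiplying $u$ and $f$ by a positive constant and adding a constant to $u$, we have near $0$
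\[
u(0)=0,\qquad u\le v:=\psi-\tfrac12M_2\psi^2,\qquad f\le M,\qquad\text{where }M<M_2 .
\]
Fix $M_1\in(M,M_2)$ with $M_1\ne0$. Where $\psi$ is differentiable in $\Omega$, its gradient is the direction of the last straight piece of a geodesic from $p$. This piece starts at $p$ or on the graph of $b$. So near $0$ we have $\psi_t\ge-1/20$ and hence $v_t\ge-1/4$.

We now modify $u$ so that Lemma \ref{lem:weak} applies. Fix a small $\epsilon>0$, let $k(s)=(1+\epsilon)s-|M|s^2/2$, and set
\[
u_1(z)=\max_{z'\in\Ob\cap\BB(0,r)}\big(u(z')-k(d(z,z'))\big).
\]
For small $r$ we have $|v(z)-v(z')|\le k(d(z,z'))$ on this set. So $u\le u_1\le v$, and $u_1$ is $(1+\epsilon)$-Lipschitz with respect to $d$. A function $\varphi$ touching $u_1$ from above touches either $u$, or one of the functions $-k(d(\cdot,z'))$ at a point other than $z'$. By Lemmas \ref{lem:strong} and \ref{lem:cones},
\begin{equation}\label{eq:props}
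\begin{aligned}
&\nabla_\nu\varphi\le0&&\text{at boundary points},\\
&|\nabla\varphi|\le1+\epsilon\ \text{ and }\ \Delta^+_\infty\varphi\ge-M&&\text{at interior points}.
\end{aligned}
\end{equation}

Next let
\[
u_2(x,t)=\max_{b(x)\le t'\le t}\big(u_1(x,t')-(t-t')/4\big).
\]
Then $u_1\le u_2\le v$, and $u_2$ is Lipschitz with $|\partial_xu_2|\le2$ and $\partial_tu_2\ge-1/4$. It also satisfies \eqref{eq:props}. At boundary points this is clear, because $u_2=u_1$ there. Suppose that $\varphi$ touches $u_2$ from above at an interior point $(x,t)$, with maximizer $t'$. Then a vertical translate of $\varphi$ touches $u_1$ from above at $(x,t')$, so it suffices to see that $t'>b(x)$. If $t'=b(x)$, then $\varphi_t=-1/4$ and $\nabla\varphi\cdot(b'(x),-1)\ge1/4-1/10>0$, contradicting \eqref{eq:props} for $u_1$.

Finally put $w=F(u_2)$, where $F(s)=(e^{M_1s}-1)/M_1$. We have
$\Delta_\infty F(\varphi)=F'(\varphi)(\Delta_\infty\varphi+M_1|\nabla\varphi|^2)$, and $M_1|\nabla\varphi|^2>M$ when $|\nabla\varphi|$ is close to $1$. Hence, for small $\epsilon$, the function $w$ satisfies the hypotheses of Lemma \ref{lem:weak} near $0$. Moreover $w(0)=0$ and $w\le F(v)\le\psi-c\psi^2$ near $0$, for some $c>0$.

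For small $\delta>0$ let $V=\psi+c|z|^2/9-\delta$, and let $E$ be the part of $\{w>V\}$ near $0$. Then $0\in E\subset\BB(0,3\sqrt{\delta/c})$, so
\[
|\nabla V|\le\rho_0:=1+\tfrac23\sqrt{c\delta}\quad\text{a.e.\ on }E.
\]
Apply Lemma \ref{lem:weak} with this $\rho_0$ and $\zeta=(w-V)_+$. By Lemma \ref{lem:field} (iii) the integrand is non-negative, and it is positive on $E\cap\{|\nabla w|>\rho_0\}$. Therefore $|\nabla w|\le\rho_0$ almost everywhere on $E$. It follows that $w$ is $\rho_0$-Lipschitz along any path in $E$, as one sees by raising the path slightly.

Follow the geodesic from $0$ to $p$ until it first leaves $E$, after length $s$. At that point $w=V$, $\psi=-s$ and $|z|\le s$. From $-s-\delta\le w\le-s-cs^2$ we get $s\le\sqrt{\delta/c}$. From $-\rho_0s\le w\le-s+cs^2/9-\delta$ we then get
\[
\delta\le\tfrac23\sqrt{c\delta}\,s+cs^2/9\le\tfrac79\delta,
\]
a contradiction. So all subsolutions are geodesic, and Proposition \ref{prop:sign} finishes the proof.
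\end{proof}

\section{The higher dimensional case}\label{sec:higher}

We start with the positive result. It rests on the observation that moving a nearly tangential step off the boundary changes its length only to second order in $\omega$.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Suppose that an $(f,0)$-subsolution $u$ fails to be geodesic at $z_0\in\partial\Omega$, and put $e=-\nu(z_0)$. Move $p$ along the geodesic to a small distance $\delta$ from $z_0$, and let $\psi=d(\cdot,p)$. After adding a constant and $(s-\delta)^4$ to $Q(s)$, we may assume that
\begin{itemize}
\item $u\le Q(\psi)$ on $B(p,2\delta)$, with equality at $z_0$ and only where $\psi=\delta$;
\item $f\le M<-Q''(\delta)$ on $B(p,3\delta)$, and $e\cdot\nu\le-1/2$ at its boundary points.
\end{itemize}
Take a sequence $r\downarrow0$ with $\omega(r)^2/r\to0$, and set $\epsilon=r/20$ and $\theta=\omega(r)+r$. Then $\theta^2=o(\epsilon)$. Within distance $10\epsilon$ of any boundary point, $\partial\Omega$ is a graph of slope at most $C\theta$ over the tangent plane. Let $h=C_0\theta\epsilon$ with $C_0$ a large constant, and
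\[
w(z)=\max\{u(z'):z'\in\Ob\cap\BB(z+he,\epsilon)\}.
\]
Let $z$ maximize $w-Q(\psi)$ over $B(p,2\delta)$. Since $w\to u$ uniformly, $\psi(z)\to\delta$. Put $\hat z=z+he\in\Omega$. For $y\in\partial\Omega\cap\BB(\hat z,2\epsilon)$ we have $(y-\hat z)\cdot\nu(y)\ge h/2-C\theta\epsilon>0$. So Lemma \ref{lem:convex} (ii) gives a point $z'\in\Ob\cap\BB(\hat z,2\epsilon)$ with
\begin{equation}\label{eq:mid}
2w(z)\le u(\hat z)+u(z')+M\epsilon^2 .
\end{equation}
If $z^-$ is the point at distance $\epsilon$ from $z$ on a geodesic to $p$, then $u(\hat z)\le w(z^-)$.

Let $z''=z'-he$, so that $|z''-z|\le2\epsilon$. We claim that there is $z^+\in\Ob$ with
\[
|z^+-z''|\le\epsilon,\qquad d(z,z^+)\le\epsilon+O(\theta^2\epsilon).
\]
Put $y=z+(\frac12+K\theta^2)(z''-z)$, with $K$ a large constant. If $y\in\Ob$, let $z^+=y$. Otherwise measure heights from the tangent plane at a boundary point in $\BB(z,3\epsilon)$, and let $z^+$ be the boundary point above $y$. The heights of $z$ and $z''$ are at least $-C\theta\epsilon$, and that of $y$ is at most $C\theta\epsilon$. So all four points have height $O(\theta\epsilon)$, with a constant independent of $K$. Hence, for large $K$,
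\[
|z^+-z''|^2\le(1-2K\theta^2)^2\epsilon^2+C\theta^2\epsilon^2\le\epsilon^2,
\]
and similarly $|z^+-z|\le\epsilon+O(\theta^2\epsilon)$. In both cases, pushing the segment $[z,z^+]$ up onto the graph wherever it leaves $\Ob$ multiplies its length by at most $1+C\theta^2$. This proves the claim.

Thus $u(z')\le w(z^+)$. By \eqref{eq:mid}, the choice of $z$ and the fact that $Q'(\delta)>0$,
\[
2Q(\psi(z))\le Q(\psi(z)-\epsilon)+Q(\psi(z)+\epsilon+o(\epsilon^2))+M\epsilon^2 .
\]
Dividing by $\epsilon^2$ gives $-Q''(\delta)\le M$, a contradiction. Now apply Proposition \ref{prop:sign}.
\end{proof}

The rest of this section is devoted to Theorem \ref{thm:counter}. We first construct the rough part of the boundary, as the graph of a $C^1$ function $b\colon\R^2\to\R$. For $j\ge0$ set
\[
\gamma_j=\frac{\gamma_0}{(j+1)^{1/4}},\quad\beta_j=4\gamma_j,\quad\sigma_{j+1}=\sigma_j\cos\gamma_j,\quad\tau_j=\sqrt{1-\sigma_j^2},\quad\cos\mu_j=\frac{\tau_j}{\tau_{j+1}},
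\]
where $0<\mu_j<\pi/2$. Then
\begin{equation}\label{eq:mu}
\tau_{j+1}\sin\mu_j=\sigma_j\sin\gamma_j .
\end{equation}
We take $\gamma_0$ to be a small absolute constant, so that in particular
\begin{equation}\label{eq:kappa}
\kappa_j:=\cos\beta_j+\sin\beta_j\sin\gamma_j=1-4\gamma_j^2+O(\gamma_j^4)<\cos^2\gamma_j .
\end{equation}
Since $\sigma_j\le\sigma_0e^{-c\sqrt j}$, we can then fix $\sigma_0>0$ so small that $\mu_j\le\gamma_j$ for all $j$ and $\sum_j\mu_j\le\gamma_0$.

At stage $j$ we will have a smooth function $b_j$, a finite family $\mathcal F_j$ of disjoint oriented closed segments in its graph, and a number $r_j>0$. For $S\in\mathcal F_j$ let $T_S\subset\R^2$ be the $r_j$-neighborhood of the projection of $S$. These sets will be disjoint, and $b_j$ will be affine on each of them. We start from a constant $b_0$, a single segment $S_0$ pointing along the first coordinate axis, and any $r_0>0$.

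To each $S\in\mathcal F_j$ attach orthonormal coordinates $(x,Z)=(x,y,t)$ in which $S=[0,|S|]\times\{0\}$ is oriented by increasing $x$, the $y$-axis is horizontal, and the $t$-axis points to the upper side of the graph. Over $T_S$ the graph is a plane $t=ky$. Let $\lambda=\lambda_j>0$ be small. How small depends only on $j$ and $r_j$, and is determined below and in the proof of Proposition \ref{prop:speed}. Replace the plane by the surface
\[
t=ky+\chi_1(x)\chi_2(y/\lambda)(g(y)-ky).
\]
Here the three smooth functions are chosen as follows:
\begin{itemize}
\item $g=0$ for $|y|\le\lambda^2$, $g=|y|\tan\beta_j$ for $|y|\ge2\lambda^2$, and $|g'|\le C\beta_j$;
\item $\chi_1$ equals $1$ within $r_j/4$ of $[0,|S|]$, vanishes at distance more than $r_j/2$ from it, and satisfies $|\chi_1'|\le C/r_j$;
\item $\chi_2$ is a fixed cutoff, equal to $1$ on $[-3,3]$ and supported in $[-4,4]$.
\end{itemize}
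This cuts a V-shaped groove along $S$, with a narrow flat bottom that still contains $S$. Doing so for all $S\in\mathcal F_j$ defines $b_{j+1}$. In the two walls of the groove we place the \emph{ribs}
\[
\{(i\lambda^2-\rho\cot\mu_j,\ \rho\,\mathbf w):3\lambda^2\le\rho\le2\lambda\},\qquad\mathbf w=(\pm\cos\beta_j,\sin\beta_j),
\]
one in each wall for every integer $i$ such that $i\lambda^2$ is within $r_j/8$ of $[0,|S|]$. They are oriented by decreasing $\rho$, so they run towards $S$ at angle $\mu_j$. Let $\mathcal F_{j+1}$ consist of $\mathcal F_j$ and all the ribs. Choose $r_{j+1}\le\lambda^3$ so small that the new sets $T_S$ are disjoint, lie inside the old ones, and $b_{j+1}$ is affine on each.

All segments have directions within $\sum\mu_j\le\gamma_0$ of the first axis. At stage $j+1$ each segment lies in a flat bottom or in a wall, so its coefficient $k$ satisfies $|k|\le C\gamma_j$ with an absolute constant $C$. Hence, for small $\lambda_j$, the normals of the surface created along $S\in\mathcal F_j$ are within $C\gamma_{j-1}$ of the $t$-axis of $S$, where $\gamma_{-1}=\gamma_0$. In particular this surface is a graph of small slope. All later changes take place over the sets $T_S$, along segments whose directions are within $\sum_{i\ge j}\mu_i$ of that of $S$. Therefore
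\[
\sup_{l>j}\|\nabla b_l-\nabla b_j\|_\infty\le C\Big(\gamma_{j-1}+\sum_{i\ge j}\mu_i\Big)\longrightarrow0\quad\text{as }j\to\infty.
\]
Also $\|b_{j+1}-b_j\|_\infty\le C\lambda_j\le r_j/2$. So $b=\lim b_j$ is a $C^1$ function with $\|b-b_j\|_\infty\le r_j$. It equals $b_0$ at distance more than $r_0$ from the projection of $S_0$, and its graph contains all the segments.

For an $(f,\eta)$-supersolution $v$ with $\eta>0$, define the slope
\[
\ell(z)=\limsup_{z'\to z}\frac{(v(z)-v(z'))_+}{d(z,z')}.
\]
If $\ell\le L$ along a path, then $v$ is $L$-Lipschitz along it. By Lemmas \ref{lem:tangent} and \ref{lem:convex} (i), applied to $-v$,
\begin{equation}\label{eq:descent}
\min_{B(z,s)}v\le v(z)-s\,\ell(z)\qquad\text{if }f\ge0\text{ on }B(z,s).
\end{equation}
The next proposition says that $v$ cannot rise at its full slope along the segments. The point is that the constant $\tau_0<1$ does not depend on $\eta$.

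\begin{proposition}\label{prop:speed}
Suppose that, within distance $5r_0$ of $S_0$, the domain $\Omega\subset\R^3$ is the region above the graph of $b$ and $f\ge0$. Let $v$ be an $(f,\eta)$-supersolution with $\eta>0$. Let $j\ge0$ and $S\in\mathcal F_j$, and let $p,p'\in S$ with $p'$ after $p$. If $\ell\le L$ at all points of $\Ob$ within distance $r_j$ of $[p,p']$, then
\begin{equation}\label{eq:speed}
v(p')-v(p)\le L\,(\tau_j|p'-p|+r_j).
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{eq:speed} for all large $j$, and then use downward induction. Both parts start in the same way. Suppose that \eqref{eq:speed} fails. By scaling we may take $L=1$. In the coordinates of $S$ write $p=(x_0,0)$, $p'=(x_1,0)$ and $V(x)=v(x,0)$, and put
\[
\phi(x)=\tau_jx+\tfrac12r_j\big(1-e^{-4(x-x_0)/r_j}\big).
\]
The function $V-\phi$ is $4$-Lipschitz on $[x_0,x_1]$, and its value at $x_1$ exceeds that at $x_0$ by more than $r_j/2$. It is strictly decreasing on $[x_0,x_0+r_j/8]$, where $\phi'>1$. So it attains its minimum at distance at least $r_j/8$ from both ends. Move the origin to that point and normalize $v(0)=0$. Then
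\begin{equation}\label{eq:axis}
v(x,0)\ge\tau x-4x^2/r_j\quad\text{for }|x|\le r_j/8,\qquad\text{where }\tau_j\le\tau\le1 .
\end{equation}

\emph{Large $j$.} Suppose that $\sigma_j<\eta\tau_j$, and choose $\sigma_j<\sigma'<\sigma<\eta\tau_j$. By \eqref{eq:flat}, the Euclidean Lipschitz constant of $v$ on small neighborhoods of $0$ is at most $1+o(1)$. Compare the point $(x,Z)$ with the point $(x+|Z|\tau_j/\sigma_j,0)$, which is at distance $|Z|/\sigma_j$ from it. Using \eqref{eq:axis} we get
\[
v(x,Z)\ge\tau x-\sigma'|Z|-C_1x^2\quad\text{near }0,
\]
for some $C_1>0$. Consider
\[
\varphi=\tau x-2C_1x^2-\sigma|Z-Z_0|+K|Z-Z_0|^2,\qquad K>2C_1/\sigma^2 .
\]
For $Z_0=0$, the function $v-\varphi$ has a strict local minimum at the origin. For $Z_0=(0,-s)$ with small $s>0$, the line $Z=Z_0$ misses $\Ob$ near the origin. So $\varphi$ is smooth there, and $v-\varphi$ has a local minimum at a point that tends to $0$ with $s$. At this point
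\[
\Delta_\infty\varphi=\frac{2K\sigma^2-4C_1\tau^2}{\tau^2+\sigma^2}+o(1)>0.
\]
Since $\nu(0)$ is orthogonal to $S$, we also have $\nabla_\nu\varphi\le\sigma+o(1)<\eta|\nabla\varphi|$ if the point is on the boundary. This is impossible for a supersolution with $f\ge0$.

\emph{From $j+1$ to $j$.} Assume \eqref{eq:speed} at level $j+1$. We drop the index $j$ from $\lambda,\beta,\gamma,\mu,\kappa$. The constants in $O(\cdot)$ depend only on $j$ and $r_j$. All points below are within $O(\lambda)$ of the origin, where $\ell\le1$.

Apply \eqref{eq:speed} at level $j+1$ to the part $0\le x\le\lambda^2$ of $S\in\mathcal F_{j+1}$. Since $r_{j+1}\le\lambda^3$, \eqref{eq:axis} yields a point $z$ with $|z|\le2\lambda^2$ and $\ell(z)\ge\tau/\tau_{j+1}-O(\lambda)$. By \eqref{eq:descent} there is then a point $q=(x,Z)\in\Ob$ with
\begin{equation}\label{eq:upper}
|q|\le\lambda+2\lambda^2,\qquad v(q)\le-\lambda\tau/\tau_{j+1}+O(\lambda^2).
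\end{equation}

We obtain a conflicting lower bound by joining $q$ to $S$ through a rib. In the region $|y|\le3\lambda$, the set $\Ob$ agrees up to distance $O(\lambda^2)$ with the convex wedge $t\ge|y|\tan\beta$. Raising straight segments by $O(\lambda^2)$ shows that $|v(z')-v(z'')|\le|z'-z''|+O(\lambda^2)$ there. Let $\mathbf w$ be the direction of the wall closer to $Z$, and $\mathbf w^\perp$ the inner unit normal of that wall. Then
\[
Z=\rho\,\mathbf w+h\,\mathbf w^\perp+O(\lambda^2),\qquad0\le h\le\rho\cot\beta .
\]
From $q$ go straight to $(x+h\tau_j/\sigma_j,\rho\,\mathbf w)$, a distance $h/\sigma_j$. From there follow a rib, for a distance $\rho/\sin\mu$, to the point
\[
q'=(x+h\tau_j/\sigma_j+\rho\cot\mu,\ 0)\in S .
\]
The ribs are $\lambda^2$ apart and end within $3\lambda^2$ of $S$, so this route can be followed up to errors $O(\lambda^2)$. If $\rho<3\lambda^2$, no rib is needed. Applying \eqref{eq:speed} at level $j+1$ to the rib gives
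\[
v(q')-v(q)\le h/\sigma_j+\tau_{j+1}\rho/\sin\mu+O(\lambda^2).
\]
On the other hand, by \eqref{eq:axis},
\[
v(q')\ge\tau x+\tau_j(h\tau_j/\sigma_j+\rho\cot\mu)-O(\lambda^2).
\]
Subtract, and use $\tau_j=\tau_{j+1}\cos\mu$ and \eqref{eq:mu}, to get
\[
v(q)\ge\tau x-\sigma_j(h+\rho\sin\gamma)-O(\lambda^2).
\]
The function $\sin\vartheta+\sin\gamma\cos\vartheta$ increases on $[0,\pi/2-\beta]$, and its value at the right end is $\kappa$. So $h+\rho\sin\gamma\le\kappa|Z|+O(\lambda^2)$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:lower}
v(q)\ge-\lambda\sqrt{\tau^2+\sigma_j^2\kappa^2}-O(\lambda^2).
\end{equation}
But $\tau\ge\tau_{j+1}\cos\mu$ and $\mu\le\gamma$, so
\[
\frac{\tau^2}{\tau_{j+1}^2}=\tau^2+\frac{\tau^2\sigma_{j+1}^2}{\tau_{j+1}^2}\ge\tau^2+\sigma_j^2\cos^4\gamma .
\]
By \eqref{eq:kappa}, the bounds \eqref{eq:upper} and \eqref{eq:lower} contradict each other once $\lambda$ is below a threshold depending only on $j$ and $r_j$. We choose $\lambda_j$ below this threshold.
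\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
First let $n=3$. Round off the cube $(-1,1)^3$ within distance $\delta/8$ of its edges, to get a smooth convex domain symmetric in the coordinate planes. Multiply the last two coordinates by a small $\epsilon$. On the bottom face perform the above construction with
\[
S_0=[1-\delta/2,\,1-\delta/4]\times\{(0,-\epsilon)\},\qquad r_0=\epsilon^2,
\]
and make the mirror image modification on the other side of the plane $z_1=0$. Call the resulting $C^1$ domain $\Omega_\epsilon$. Every point can be joined to the first axis by a vertical and a horizontal segment, so
\begin{equation}\label{eq:thin}
d(z,z')=|z_1-z_1'|+O(\epsilon).
\end{equation}

We claim that, for small $\epsilon$, there is no $\eta>0$ for which $\Omega_\epsilon$ carries a $(z_1-1+\delta,\eta)$-supersolution. Otherwise take such supersolutions $v_\epsilon$ along a sequence $\epsilon\downarrow0$, with $v_\epsilon(0)=0$ and slopes $\ell_\epsilon$. The functions $-v_\epsilon$ are geodesic by Lemma \ref{lem:tangent}. Lemma \ref{lem:convex} (i) with $M=2$ shows that $m(s)+s^2$ is convex, and $m$ is constant for $s\ge3$. Hence $\ell_\epsilon\le6$. By \eqref{eq:thin} we may assume that $v_\epsilon(z)-V(z_1)\to0$ uniformly, for a Lipschitz function $V$ on $[-1,1]$.

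Let $x_*=1-3\delta/4$. The right hand side of the equation is at least $\delta/4$ for $z_1\ge x_*$. Passing to the limit in Lemma \ref{lem:convex} (i), we find that for each $x\in(x_*,1]$ the function
\[
s\mapsto\min\{V(x'):|x'-x|\le s,\ x'\le1\}+\delta s^2/8
\]
is concave on $[0,x-x_*]$. So $V$ has no local minimum in $(x_*,1]$, and is therefore strictly increasing there. The minimum above then equals $V(x-s)$, which shows that $V$ is concave on $(x_*,1]$.

Choose $x\in(1-\delta/2,1-\delta/4)$ at which $V$ is differentiable, so that $V'(x)>0$. Take $s>0$ so small that $[x-4s,x+4s]$ lies in this interval and the right derivative $L$ of $V$ at $x-4s$ satisfies $\tau_0L<V'(x)$. By \eqref{eq:descent}, $\ell_\epsilon\le L+o(1)$ where $|z_1-x|\le2s$. Proposition \ref{prop:speed} with $j=0$ now gives, in the limit,
\[
V(x)-V(x-s)\le\tau_0Ls<V'(x)s .
\]
This contradicts concavity and proves the claim.

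Fix such an $\epsilon$ and let $\Omega=\Omega_\epsilon$. For $0<\eta\le1/20$, Lemma \ref{lem:perron} (ii) provides a $(z_1-c_\eta,\eta)$-solution with $|c_\eta|\le1$. The claim forces $c_\eta>1-\delta$. Normalize these solutions to vanish at $0$ and let $\eta\downarrow0$. By Lemma \ref{lem:compact}, a subsequence converges to a $(z_1-c^*,0)$-solution $u$ with $c^*\ge1-\delta$. By symmetry, $\tilde u(z)=-u(-z_1,z_2,z_3)$ is a $(z_1+c^*,0)$-solution. If $|c|\le c^*$, then $u$ is a subsolution and $\tilde u+C$ is a supersolution for the right hand side $z_1-c$. Taking $C$ large, Lemma \ref{lem:perron} (i) yields a solution. The same symmetry gives $\overline c_f=\overline c_{-f}$, so $\overline c_f=0$.

For $n\ge4$ use the domain of revolution
\[
\{(z_1,z',z_n)\in\R\times\R^{n-2}\times\R:(z_1,|z'|-1,z_n)\in\Omega\},
\]
which is connected, has $C^1$ boundary and is symmetric in the plane $z_1=0$. Lift the solutions to rotation invariant functions. A function touching a lifted solution has an extremum along the orbit of the touching point. So its gradient lies in the three dimensional slice through that point. Its restriction to the slice is a test function with the same gradient and the same normal derivative, and restriction can only decrease $\Delta_\infty^+$ and increase $\Delta_\infty^-$. Hence the lifted functions are solutions.
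\end{proof}

\section{Uniqueness discussion}\label{sec:uniqueness}

Section 4 of \cite{APSS} gives a finite graph on which solutions are not unique, because play can be confined to either of two distant pairs of vertices. The authors suggest that a continuum analogue may exist. We realize their idea with two parallel segments in place of the two pairs.

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Let $P_\pm=(\pm\frac12,\frac\pi2)$ and $Q_\pm=(\pm\frac12,-\frac\pi2)$. Join two thin ellipses with major axes $P_+Q_+$ and $P_-Q_-$ by a thin bridge along $z_2=0$, to form a smooth H-shaped domain $\Omega$ symmetric in both axes. Let $f=\sin z_2$ and $d_\pm=d(\cdot,P_\pm)$. Then
\[
d_\pm(Q_\pm)=\pi<d_\pm(Q_\mp),\qquad\min\{d_+,d_-\}<\pi\ \text{ on }\Ob\setminus\{Q_+,Q_-\}.
\]
So the sets $D_\pm=\{d_\pm<\pi\}\cup\{Q_\pm\}$ are relatively open and cover $\Ob$.

On $D_\pm$ we have $z_2\ge\pi/2-d_\pm$, and hence $f\ge\cos d_\pm$. Therefore $\cos d_\pm$ is an $(f,0)$-subsolution on $D_\pm$. Where $0<d_\pm<\pi$ this follows from Lemma \ref{lem:cones}. At the boundary points $P_\pm$ and $Q_\pm$ the function has zero derivative, so b) holds. Define
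\[
u=\max\{\cos d_++\epsilon,\ \cos d_-\},
\]
where each term is omitted outside its set $D_\pm$. On the relative boundary of $D_+$, which is compact and avoids $Q_\pm$, we have $d_+=\pi$ and $d_-<\pi$. Likewise $d_-=\pi$ and $d_+<\pi$ on the relative boundary of $D_-$. For small $\epsilon>0$, each term is thus strictly below the other where it is cut off, and $u$ is a continuous subsolution.

Since $f$ is odd, $v(z)=\epsilon-u(-z)$ is a supersolution. By the triangle inequality,
\[
d_\pm(z)+d_\mp(-z)\ge d(P_\pm,Q_\pm)=\pi,\qquad d_\pm(z)+d_\pm(-z)\ge d(P_\pm,Q_\mp)>\pi .
\]
When the distances lie in $[0,\pi]$, the sum of their cosines is at most $0$ in the first case, and at most a negative constant in the second. So $u(z)+u(-z)\le\epsilon$ for small $\epsilon$, that is, $u\le v$.

By Lemma \ref{lem:perron} (i) there is a solution $w$ with $u\le w\le v$. It satisfies
\[
w(P_+)\ge1+\epsilon,\qquad w(P_-)\le\epsilon-u(Q_+)=1 .
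\]
The reflected function $w(-z_1,z_2)$ is also a solution. Its difference from $w$ has opposite signs at $P_+$ and $P_-$, so it is not constant.
\end{proof}

\end{document}
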